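\documentclass[a4paper,11pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb,enumerate,a4wide}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\parskip\medskipamount

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short proof that the interchange process with ``few'' particles\\ mixes as fast as two particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the $k$-particle interchange process $\IP(k)$ on an $n$-vertex hypergraph, with arbitrary rates $r_e$ and arbitrary permutation laws. Hermon and Pymar bounded its mixing time by that of $\IP(2)$ when particles rarely interact. We give a short proof of their theorem, with no couplings and no conditioning on trajectories. One application of Duhamel's formula shows that the worst-case total-variation distances $d_j$ of $\IP(j)$ satisfy
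\[
d_k(2ms)\le k\big(2k\,d_2(s)+4kRn^{-2}s\big)^m,\qquad R=\sum_e r_e|e|(|e|-1),
\]
for all $s\ge0$ and $m\in\mathbb N$. The theorem follows by choosing $s$ and $m$.

One clause of the original statement, when applied at precision smaller than every power of $1/n$, needs the reversibility of $\IP(2)$, which the original argument also uses. We show that the clause is false without this hypothesis, and we prove its sharp non-reversible replacement.
\end{abstract}

\section{Introduction}

The \emph{interchange process} $\IP(k)$ on a hypergraph $(V,E)$ with $|V|=n\ge3$ moves $k\le n$ labelled particles, placed on distinct vertices, as follows. Every hyperedge $e$ carries a Poisson clock of rate $r_e$ and a probability law on the permutations of $e$. Whenever the clock rings, the contents of $e$ are rearranged by a fresh sample from this law. We regard the rates and the laws as part of the hypergraph. The uniform distribution is always stationary, and our one standing assumption is that $\IP(2)$ is irreducible. In particular, the process need not be reversible.

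A basic problem is to control the mixing time of $\IP(k)$ through that of one or two particles. Morris \cite{Morris} did this on tori by means of his chameleon process. His method was extended to weighted graphs by Oliveira \cite{Olive} and to a class of hypergraphs by Connor and Pymar \cite{CP}, and it was refined by Hermon and Pymar \cite{HPexclusion}. For graphs, strong bounds have recently been obtained by comparison of Dirichlet forms, by Hermon, Kozma and Salez \cite{HKS} and by Alon \cite{Alon}. These comparisons rely on reversibility and on the octopus inequality for transpositions.

For arbitrary permutation laws, Hermon and Pymar \cite{HP} showed that $\IP(k)$ mixes about as fast as $\IP(2)$, provided that a given particle is unlikely to meet another during the time two particles take to mix. Our purpose is to give a simpler proof of this result.

\subsection{Results}

We write $\tmix^{\IP(k)}(\eps)$ for the $\eps$ total-variation mixing time of $\IP(k)$ and, in the reversible case, $\trel^{\IP(k)}$ for the inverse of its spectral gap. Minimum and maximum are denoted by $\wedge$ and $\vee$. The amount of interaction is measured by
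\[
R:=\sum_e r_e|e|(|e|-1).
\]

\begin{thm}[Bound for hypergraphs; {\cite[Theorem 1.4]{HP}}]\label{T:main}
There are universal constants $C,C'$ for which the following holds on every size $n$ hypergraph. Let $3\le k\le n$ and $0<\eps\le\frac14\wedge\frac1k$, and suppose that $\delta:=8Rkn^{-2}\tmix^{\IP(2)}(\frac{\eps}{8k})<1$.
\begin{enumerate}
\item If $\eps/k\ge2\delta$, then $\tmix^{\IP(k)}(\eps)\le C\,\tmix^{\IP(2)}(\eps)$.
\item If $\eps/k<2\delta$, then $\tmix^{\IP(k)}(\eps)\le C\,\tmix^{\IP(2)}(\eps)\log_{1/\delta}(k/\eps)$.
\end{enumerate}
Also, if $\delta\le(\eps/k)^a$ with $a>0$, then $\tmix^{\IP(k)}(\eps)\le C\frac{1+a}{a}\tmix^{\IP(2)}(\eps)$.

Moreover, for each $b\in(0,1]$ there is $n_0(b)$ such that if $n\ge n_0(b)$, $3\le k\le n$ and
\begin{equation}\label{e:hyp}
Rkn^{-2}\tmix^{\IP(2)}(n^{-b})\le n^{-b},
\end{equation}
then
\begin{align}
\tmix^{\IP(k)}(\eps)&\le C'b^{-1}\,\tmix^{\IP(2)}(\eps)&&\text{for }\tfrac1n\le\eps\le\tfrac14\wedge\tfrac1k,\label{e:mix}\\
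\tmix^{\IP(k)}(\eps)&\le C'b^{-1}\log_n(1/\eps)\,\tmix^{\IP(2)}(1/n)&&\text{for }0<\eps<\tfrac1n.\label{e:tiny}
\end{align}
If in addition $\IP(2)$ is reversible, then \eqref{e:mix} holds for all $0<\eps\le\frac14\wedge\frac1k$. If $\IP(k)$ is reversible as well, then
\begin{equation}\label{e:rel}
\trel^{\IP(k)}\le C'b^{-1}\,\trel^{\IP(2)}.
\end{equation}
\end{thm}

This differs from the statement in \cite{HP} at one point. There \eqref{e:mix} is asserted for arbitrarily small $\eps$ with no mention of reversibility, although it is deduced from \cite[Lemma 2.2]{HP}, which assumes that $\IP(2)$ is reversible.\footnote{All references to \cite{HP} are to the arXiv version.} We do not prove that assertion, because it is false.

\begin{thm}[Reversibility is needed for very small $\eps$]\label{T:example}
There is $c>0$ such that for every large $n$ some size $n$ hypergraph satisfies \eqref{e:hyp} with $k=3$ and $b=\frac12$, and yet
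\[
\tmix^{\IP(3)}(\eps)\ge c\log_n(1/\eps)\,\tmix^{\IP(2)}(\eps)\qquad\text{whenever }e^{-\lfloor n^{1/4}\rfloor}\le\eps\le 1/n.
\]
\end{thm}

Thus the factor $\log_n(1/\eps)$ in \eqref{e:tiny} has the right order. The whole proof of Theorem~\ref{T:main} is in Section~\ref{s:main}. The example is in Section~\ref{s:example} and plays no part in that proof.

\subsection{Comparison with earlier arguments}

The proof in \cite{HP} studies the law of the $k$th particle conditioned on the entire trajectories of the others. It compares this law with that of a free walk,\footnote{This step, \cite[Lemma 3.1]{HP}, needs a correction as stated. On a graph, condition the first $k-1$ particles to stay still. No interaction can then occur, so the lemma would give the $k$th particle the law of a free walk, although it cannot visit the occupied vertices. We do not use the lemma.} and uses a coupling for each pair of particles to bound the chance of an interaction. A further, trajectory-dependent coupling gives a submultiplicativity property. Finally, arbitrary configurations are joined by paths of one-particle changes.

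We work instead with functions whose sum over the last coordinate is zero. They form a linear space which the semigroup preserves, so a contraction estimate on this space can be iterated at no cost. Every test function is a constant plus $k$ such functions, so no paths of configurations are needed. The contraction itself comes from subtracting two generators. This leaves a single lemma to prove.

Two ideas are retained from \cite{HP}: a burn-in period reduces the interaction estimate to pairs of particles, and the estimate for one particle is then iterated. Treating the particles one at a time goes back to \cite{Morris}. Duhamel's formula is the classical way to compare exclusion with independent particles; see Liggett \cite[Chapter VIII, \S1]{Liggett}. The invariance of spaces of functions with vanishing marginals is also classical, and is used for $L_2$ estimates in \cite{HKS,Alon}. The paper \cite{HKS} also cites work on cutoff with few particles by comparison with independent walks, which we have not been able to consult.

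The example is built from the random-to-top shuffle \cite{AD}. It was suggested by the winning streak chain \cite{LP}, and by the doubly stochastic matrices of Mehta and Schulman \cite{MS}, which have a large eigenvalue gap but poor expansion.

\section{Preliminaries}

\subsection{Notation and basic definitions}

Let $(V)_j\subseteq V^j$ be the set of $j$-tuples of distinct vertices, and let $\pi_j$ be the uniform distribution on it. Permutations of $V$ act on tuples coordinatewise. Let $\sigma_e$ be a random permutation with the law attached to $e$, extended by the identity outside $e$. For functions on the \emph{whole} of $V^j$ we define
\[
Lf(x):=\sum_e r_e\,\EE[f(\sigma_ex)-f(x)],\qquad P_t:=e^{tL},\qquad \|f\|:=\max_{x\in V^j}|f(x)|.
\]
Then $P_tf(x)=\EE f(I_tx)$, where $I_t$ is the composition of the permutations applied up to time $t$. The restriction of $P_t$ to $(V)_j$ is the semigroup of $\IP(j)$. We use the same symbols for every $j$. This is consistent, since if $f$ depends on only some of the coordinates then $P_tf$ can be computed from those coordinates alone.

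The worst-case total-variation distance of $\IP(j)$ from $\pi_j$ is
\[
d_j(t):=\max\big\{P_tf(x)-\pi_j(f):\ x\in(V)_j,\ 0\le f\le1\big\},
\]
and $\tmix^{\IP(j)}(\eps):=\inf\{t:d_j(t)\le\eps\}$. Note that $d_1\le d_2$. We abbreviate $\tau(\eps):=\tmix^{\IP(2)}(\eps)$.

\subsection{Some auxiliary results}

We use two textbook facts about finite Markov chains. First, $d_j(mt)\le(2d_j(t))^m$ for $m\in\mathbb N$ \cite[\S4.4]{LP}. As $2\eps\le\sqrt\eps$ for $\eps\le\frac14$, this gives
\begin{equation}\label{e:sub}
\tmix(\eps^a)\le\lceil2a\rceil\,\tmix(\eps)\qquad(0<\eps\le\tfrac14,\ a\ge1).
\end{equation}
Second, an irreducible continuous-time chain which is reversible for the uniform distribution on a finite set $\Omega$ satisfies \cite[Theorem 20.6 and Lemma 20.11]{LP}
\begin{equation}\label{e:mixrel}
\trel\log\frac1{2\eps}\le\tmix(\eps)\le\trel\log\frac{|\Omega|}{\eps}.
\end{equation}

\section{Proof of bound for hypergraphs: Theorem~\ref{T:main}}\label{s:main}

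Fix $k\le n$ and $s\ge0$, and put
\[
\theta:=2k\,d_2(s)+4kRn^{-2}s.
\]
Call $f:V^j\to\mathbb R$ \emph{centred} if it vanishes off $(V)_j$ and $\sum_{v\in V}f(z,v)=0$ for every $z\in V^{j-1}$. If $f$ is centred then so is $x\mapsto f(\sigma x)$ for every permutation $\sigma$, and hence so is $P_tf$.

\begin{lemma}\label{L:contract}
If $1\le j\le k$ and $f:V^j\to\mathbb R$ is centred, then $\|P_{2s}f\|\le\theta\|f\|$.
\end{lemma}

\begin{proof}
Assume that $\|f\|\le1$. Let $Q_t=e^{t\widetilde L}$ be the Markov semigroup on $V^{j-1}\times V$ in which the last particle moves independently of the others:
\[
\widetilde Lg(z,v):=\sum_e r_e\,\EE[g(\sigma_ez,v)+g(z,\sigma_ev)-2g(z,v)].
\]
Its kernel is $P_t(z,z')P_t(v,v')$. Since $f$ is centred,
\begin{equation}\label{e:Q}
|Q_sf(z,v)|=\Big|\sum_{z',v'}P_s(z,z')\Big(P_s(v,v')-\frac1n\Big)f(z',v')\Big|\le2d_1(s)\le2d_2(s).
\end{equation}

The two generators differ by
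\[
(L-\widetilde L)g(z,v)=\sum_e r_e\,\EE[g(\sigma_ez,\sigma_ev)-g(\sigma_ez,v)-g(z,\sigma_ev)+g(z,v)].
\]
The bracket is zero unless $e$ contains both $v$ and some $z_i$. So if $\|g\|\le1$, the sum is at most $4\sum_{i<j}c(z_i,v)$ in absolute value, where $c(u,v):=\sum_{e\ni u,v}r_e$. Taking $g=Q_{s-t}f$ in Duhamel's formula
\[
P_sf-Q_sf=\int_0^s\frac{\mathrm d}{\mathrm dt}\big(P_tQ_{s-t}f\big)\,\mathrm dt=\int_0^sP_t(L-\widetilde L)Q_{s-t}f\,\mathrm dt,
\]
and using also the trivial bound $|P_sf-Q_sf|\le2$, we get
\begin{equation}\label{e:PQ}
|P_sf-Q_sf|(z,v)\le2\sum_{i<j}h(z_i,v),\qquad\text{where }h:=1\wedge\Big(2\int_0^sP_tc\,\mathrm dt\Big).
\end{equation}

Now $0\le h\le1$, and $\pi_2(P_tc)=\pi_2(c)=\frac{R}{n(n-1)}$ by stationarity. Hence on $(V)_2$ we have
\[
P_sh\le d_2(s)+\pi_2(h)\le d_2(s)+\frac{2Rs}{n(n-1)}.
\]
Write $P_{2s}f=P_sQ_sf+P_s(P_sf-Q_sf)$. By \eqref{e:Q} and \eqref{e:PQ}, on $(V)_j$,
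\[
|P_{2s}f|\le2d_2(s)+2(k-1)\Big(d_2(s)+\frac{2Rs}{n(n-1)}\Big)\le\theta,
\]
because $\frac{k-1}{n-1}\le\frac kn$. Off $(V)_j$ the function $P_{2s}f$ vanishes.
\end{proof}

\begin{prop}\label{P:main}
For every $m\in\mathbb N$ we have $d_k(2ms)\le k\theta^m$.
\end{prop}

\begin{proof}
Let $f:(V)_k\to[0,1]$. Let $f_j$ be its conditional expectation under $\pi_k$ given the first $j$ coordinates, so that $f_0=\pi_k(f)$ and $f_k=f$. Regard $g_j:=f_j-f_{j-1}$ as a function on $(V)_j$, and extend it by zero to $V^j$. Given the first $j-1$ coordinates, the $j$th is uniform on the remaining vertices, so $g_j$ is centred. Also $\|g_j\|\le1$. Applying Lemma~\ref{L:contract} $m$ times to each $g_j$ gives, for $x\in(V)_k$,
\[
P_{2ms}f(x)-\pi_k(f)=\sum_{j=1}^kP_{2ms}g_j(x_1,\dots,x_j)\le k\theta^m.\qedhere
\]
\end{proof}

It remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{T:main}]
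Take $s=\tau(\frac{\eps}{8k})$, so that $\theta\le\frac\eps4+\frac\delta2\le\eps\vee\delta$. Put $\Lambda:=\log_{1/\delta}(k/\eps)$ and $m:=2\vee\lceil\Lambda\rceil$. Both $\eps^m$ and $\delta^m$ are at most $\eps/k$, so $d_k(2ms)\le\eps$ by Proposition~\ref{P:main}. Since $\frac{\eps}{8k}\ge\eps^4$, \eqref{e:sub} gives $s\le8\tau(\eps)$. Therefore
\begin{equation}\label{e:all}
\tmix^{\IP(k)}(\eps)\le32\,(1\vee\Lambda)\,\tau(\eps).
\end{equation}
In case 1 we have $\Lambda\le1$. In case 2 we have $1/\delta<(k/\eps)^2$, so $\Lambda\ge\frac12$. If $\delta\le(\eps/k)^a$ then $\Lambda\le1/a$. This proves the first part, with $C=64$.

Now assume \eqref{e:hyp}, with $n$ so large that $8\lceil6/b\rceil\le n^{b/2}$. If $\frac1n\le\eps\le\frac14\wedge\frac1k$, then $\frac{\eps}{8k}\ge n^{-3}$, and \eqref{e:sub} gives $\delta\le8\lceil6/b\rceil n^{-b}\le n^{-b/2}$. As $k/\eps\le n^2$, we get $\Lambda\le4/b$, so \eqref{e:all} yields \eqref{e:mix} with constant $128$. Applying \eqref{e:sub} to $\IP(k)$, and then \eqref{e:mix} at $1/n$, yields \eqref{e:tiny} with constant $384$.

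If $\IP(2)$ is reversible, then $\tau(1/n)\le3\trel^{\IP(2)}\log n$ by \eqref{e:mixrel}. So for $\eps<1/n$, \eqref{e:tiny} and \eqref{e:mixrel} give
\[
\tmix^{\IP(k)}(\eps)\le1152\,b^{-1}\trel^{\IP(2)}\log(1/\eps)\le2304\,b^{-1}\tau(\eps),
\]
which extends \eqref{e:mix}. If $\IP(k)$ is also reversible, the left-hand side is at least $\trel^{\IP(k)}\log\frac1{2\eps}$. Dividing the first inequality by $\log(1/\eps)$ and letting $\eps\to0$ gives \eqref{e:rel}.
\end{proof}

\section{A non-reversible example: Proof of Theorem~\ref{T:example}}\label{s:example}

Throughout this section $n$ is large. Let $V=\{1,\dots,n\}$, $\ell=\lfloor n^{1/4}\rfloor$ and $W=\{\ell+1,\dots,n\}$. Put $(a_1,a_2,a_3,a_4)=(1,\ell-1,\ell,n)$. For a permutation $\sigma$ of $V$, let $\phi(\sigma)$ be the sign of $(\sigma a_1,\dots,\sigma a_4)$ if this is an ordering of $\{1,2,3,4\}$, and let $\phi(\sigma)=0$ otherwise. There are three kinds of move.
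\begin{enumerate}[(A)]
\item For each $v\in V$, at rate $1/n$, apply the cycle $\kappa_v$. Here $\kappa_v=(1\ 2\ \cdots\ v)$ if $v\le\ell$, and $\kappa_v=(1\ 2\ \cdots\ \ell\ v)$ if $v\in W$.
\item Apply each transposition of $W$ at rate $1/|W|$.
\item At rate $1/n$, apply a permutation of $V$ whose law has density $1+\phi$ with respect to the uniform law.
\end{enumerate}
The hyperedges are the vertex sets of the cycles and of the transpositions, together with $V$. Thus $R\le(\ell+1)^2+|W|+n\le3n$.

Write $\one_x$ for the point mass at a tuple $x$. For uniform $\sigma$,
\begin{equation}\label{e:blind}
\EE[\phi(\sigma)\one_{\sigma x}]=0\qquad\text{if $x$ omits at least two of }a_1,\dots,a_4.
\end{equation}
Indeed, precomposing $\sigma$ with the transposition of these two vertices changes the sign of $\phi(\sigma)$ and leaves $\sigma x$ unchanged. In particular $\EE\phi(\sigma)=0$, so $1+\phi$ is a probability density. Also, two particles cannot distinguish (C) from a uniform shuffle, so $\IP(2)$ is irreducible. We shall see that three particles can.

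\begin{lemma}\label{L:two}
If $\eps\ge e^{-\ell}$ then $\tau(\eps)\le8\ell$.
\end{lemma}

\begin{proof}
On pairs, (C) resamples from $\pi_2$. This only multiplies $d_2(t)$ by $e^{-t/n}$, so we may ignore it. Conjugation by a permutation of $W$ permutes the cycles $\kappa_v$, so the generators of (A) and (B) commute. We may therefore run (A) for time $t$, and afterwards (B) for time $t$.

Put a card on every vertex. Under (A), at rate $1$ a uniformly chosen card moves to vertex $1$. Once $\ell$ different cards have been chosen, the vertices $1,\dots,\ell$ hold the $\ell$ most recently chosen ones, in order. By symmetry these form a uniform $\ell$-tuple, and a uniform shuffle of $W$ would then make the whole arrangement uniform. Until then new cards are chosen at rate at least $\frac12$. So the chance that fewer than $\ell$ have been chosen by time $t$ is at most $\PP[N<\ell]\le2^\ell\,\EE[2^{-N}]=2^\ell e^{-t/4}$, where $N$ is Poisson with mean $t/2$.

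The process (B) is the random transposition shuffle of $W$, which at these rates has spectral gap $1$ \cite{DS}. By \eqref{e:mixrel}, its effect on at most two particles is within total-variation distance $n^2e^{-t}$ of that of a uniform shuffle of $W$. Hence $d_2(t)\le2^\ell e^{-t/4}+n^2e^{-t}\le e^{\ell-t/4}$.
\end{proof}

\begin{lemma}\label{L:three}
There is $0<\lambda\le\frac{14\log n}{\ell-2}$ such that $d_3(t)\ge\frac12e^{-\lambda t}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
We construct a left eigenvector of the generator of $\IP(3)$. For distinct vertices $v_1,\dots,v_4$, define a signed measure on $(V)_3$ by
\[
[v_1,v_2,v_3,v_4]:=\sum_{\rho\in\mathcal S_4}\sgn(\rho)\,\one_{(v_{\rho(1)},v_{\rho(2)},v_{\rho(3)})}.
\]
It has total mass zero and is alternating in its entries. A permutation of $V$ pushes it forward by acting on the entries. Put $p=\ell-2$ and
\[
\nu_j:=[j,j+1,j+2,j+3]\quad(1\le j<p),\qquad \nu_p:=\frac1{|W|}\sum_{w\in W}[\ell-2,\ell-1,\ell,w].
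\]
The moves (B) fix every $\nu_j$.

For (A), apply $\kappa_v$ to a bracket occurring in $\nu_j$. The $j-1$ choices $v<j$ fix it. The four choices of $v$ among its entries insert the vertex $1$ in each of the four places of one and the same triple, so they cancel. If $j<p$, the remaining choices add up to $(n-j-3)\nu_{j+1}$. If $j=p$, they give the brackets $[\ell-1,\ell,v,w]$ with $v\ne w$ in $W$, and these cancel when summed over $v$ and $w$.

For (C), the constant part of the density sends each $\nu_j$ to zero. By \eqref{e:blind}, the part $\phi$ sees only triples taken from $\{a_1,\dots,a_4\}$, and for $\rho\in\mathcal S_4$ the definition of $\phi$ gives
\[
\EE\big[\phi(\sigma)\one_{\sigma(a_{\rho(1)},a_{\rho(2)},a_{\rho(3)})}\big]=\frac{\sgn(\rho)}{|(V)_4|}\,\nu_1 .
\]
For $j<p$, the measure $\nu_j$ charges no such triple. The measure $\nu_p$ charges the six with $\rho(4)=1$, each with weight $\sgn(\rho)/|W|$.

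Altogether, with $\nu_{p+1}:=\nu_1$, we have $\nu_jL=\beta_j\nu_{j+1}-\alpha_j\nu_j$, where
\[
\alpha_j=\frac{n-j+2}{n},\qquad \beta_j=\frac{n-j-3}{n}\quad(j<p),\qquad \beta_p=\frac{6}{n\,|W|\,|(V)_4|}\ge n^{-6}.
\]
As $0<\beta_j<\alpha_j$, there is $\lambda\in(0,\min_j\alpha_j)$ with $\prod_j(\alpha_j-\lambda)=\prod_j\beta_j$. We can thus choose $q_1,\dots,q_p>0$ with $q_j(\alpha_j-\lambda)=q_{j-1}\beta_{j-1}$, the indices being taken modulo $p$. Then $\nu:=\sum_jq_j\nu_j$ satisfies $\nu L=-\lambda\nu$. It has total mass zero, and it is non-zero because $\nu((1,2,3))=q_1$. Hence
\[
e^{-\lambda t}\|\nu\|_1=\|\nu P_t\|_1\le2d_3(t)\|\nu\|_1 .
\]
Finally, $\frac12\le\alpha_j\le2$ for all $j$, and $\alpha_j-\beta_j=5/n$ for $j<p$. So
\[
e^{-\lambda p/2}\ge\prod_j\Big(1-\frac{\lambda}{\alpha_j}\Big)=\prod_j\frac{\beta_j}{\alpha_j}\ge\Big(1-\frac{10}n\Big)^p\,\frac{n^{-6}}2\ge n^{-7}.\qedhere
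\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:example}]
By Lemma~\ref{L:two}, $3Rn^{-2}\tau(n^{-1/2})\le72\ell/n\le n^{-1/2}$, which is \eqref{e:hyp} for $k=3$ and $b=\frac12$. For $e^{-\ell}\le\eps\le1/n$, Lemmas~\ref{L:three} and~\ref{L:two} give
\[
\tmix^{\IP(3)}(\eps)\ge\frac1\lambda\log\frac1{2\eps}\ge\frac{\ell-2}{28}\log_n(1/\eps)\ge\frac1{250}\log_n(1/\eps)\,\tau(\eps).\qedhere
\]
\end{proof}

\end{document}
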